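# Quantum Models of Linear Logic as Categories of Modules over a Commutative Σ-Semiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukada and Asada showed that coherence spaces, finiteness spaces and probabilistic coherence spaces are modules over commutative Σ-semirings. Quantum computation has seemed to lie beyond this account, and their own quantum model replaces the semiring by a category. We show that a commutative semiring suffices. For quantum theory, and for a general class of finite-dimensional probabilistic theories, we construct a commutative Σ-semiring $R$ with a group action, and a full subcategory of $R$-modules that is a model of classical linear logic with the cofree exponential. The operations of the theory are exactly the equivariant $R$-linear maps. Composite systems, including their entangled states, are given by the double dual of the tensor product of modules. We also prove a Bell inequality over arbitrary Σ-semirings. It shows that no choice of coefficients gives such a representation with the plain tensor product, or with dual bases in the original sense.

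## 1 Introduction

A linear map $\Phi$ between spaces of matrices is *completely positive* if
$$\rho\ge 0\quad\Longrightarrow\quad(\Phi\otimes\mathrm{id}_n)(\rho)\ge 0 \tag{1}$$
for every $n$. The operations of quantum computation are the completely positive maps that do not increase the trace. Condition (1) looks quite different from linearity, since it quantifies over all systems with which the input might be entangled.

Tsukada and Asada [23] showed that the morphisms of several models of linear logic are just linear maps, provided the coefficients are taken in a suitable commutative *Σ-semiring*, a semiring with partially defined countable sums. For quantum computation they proposed to use a category of completely positive maps in place of the semiring. They later built such a model from enriched presheaves [24].

This paper shows that quantum computation already belongs to the commutative theory. Over the right coefficients, complete positivity and the bound on the trace both follow from linearity.

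### 1.1 Why real coefficients fail

The obvious attempt is to regard the states of a qubit as a module over $[0,1]$. This is in the spirit of Girard's quantum coherence spaces [12] and Selinger's normed cones [20], and Selinger observed that it gives the wrong tensor product.

The trouble is that there are too many bilinear forms. Both
$$\operatorname{tr}(\rho\sigma)\qquad\text{and}\qquad\operatorname{tr}(\rho^{T}\sigma) \tag{2}$$
take values in $[0,1]$ on pairs of qubit states. Extended linearly to two-qubit states, the first is negative on the singlet and the second has value $2$ on a Bell state. These states are therefore absent even from the double dual of the tensor product.

### 1.2 A semiring of experiments

We regard the entries of $\rho,\sigma,\dots$ as commuting indeterminates. Consider an experiment that draws copies of these states, measures them jointly, and decides from the outcomes whether to draw more. Its probability of halting is a power series, in which the degree records the number of copies drawn. Our semiring $R$ consists, up to limits, of the positive series dominated by such halting series.

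Multiplication corresponds to running two experiments independently, so it is commutative. Neither polynomial in (2) belongs to $R$, because no experiment on one copy of each state has that halting probability. The module for a qubit contains the indeterminate $\rho$ itself, and so the forms in (2) are no longer bilinear maps into the coefficients.

### 1.3 Main results

The construction applies to every *theory* in the sense of Definition 3. This covers finite-dimensional quantum theory, classical probability and the theory of non-signalling boxes. We write $\Sigma\mathbf{Mod}_R$ for the category of $R$-modules and $M^\perp$ for $M\multimap R$.

**Theorem 1.** *For every theory $\mathcal T$ there are a commutative Σ-semiring $R$, a group $\mathfrak S$ of automorphisms of $R$ whose fixed elements form $[0,1]$, and a full subcategory $\mathbf C$ of $\Sigma\mathbf{Mod}_R$ with the following properties.*

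1. *$\mathbf C$ is a model of classical linear logic with the cofree exponential. Its linear function spaces and countable products are those of $\Sigma\mathbf{Mod}_R$. Its negation is $M^\perp$ and its tensor product is $(M\otimes N)^{\perp\perp}$.*
2. *There is a faithful strong symmetric monoidal functor $[\![-]\!]\colon\mathcal T\to\mathbf C$ that preserves and reflects countable sums. Each module $[\![X]\!]$ carries a compatible action of $\mathfrak S$.*
3. *The equivariant linear maps $[\![X]\!]\to[\![Y]\!]$ are exactly the operations of $\mathcal T$. The equivariant linear maps $[\![X]\!]\to[\![Y_1]\!]\oplus\dots\oplus[\![Y_k]\!]$ are exactly its instruments.*

The equivariant maps themselves form a model of classical linear logic, with scalars $[0,1]$ and least fixed points (Proposition 19).

Our classical model differs from the model $\mathbf{DBMod}_R^{\perp\perp}$ of [23] in its notion of basis: coordinates may be *differences* of elements of $R$. Our second theorem shows that the original notion cannot work, and that the double dual cannot be omitted.

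**Theorem 2.** *Suppose that $\mathcal T$ violates the CHSH inequality, as quantum theory does, and let $S$ be any commutative Σ-semiring. A strong monoidal functor from $\mathcal T$ to $\Sigma\mathbf{Mod}_S$ or to $\mathbf{DBMod}_S^{\perp\perp}$ that preserves countable sums is not faithful.*

### 1.4 Related work

The closest work is the presheaf model of Tsukada and Asada [24], which is classical, bounds total probability by $1$, and is fully abstract for Quantum FPC. Other quantum models of linear logic use matrices of completely positive maps [19], games [6] or operator spaces [16]. Kissinger and Uijlen [14] treat higher-order causal processes in a $*$-autonomous setting. All of these take the quantum structure as part of the definition of a morphism. What is new here is its recovery from linearity over a commutative semiring, uniformly in the theory.

Several of our ingredients are known. The relation between complete positivity and sums of squares goes back to Choi [5], and Benavoli et al. [3] describe quantum theory by restricting which polynomials count as positive. Recovering a map from its value at a fresh indeterminate is the argument behind polynomial categories [15]. Our rule for drawing a system is the normalisation condition for quantum strategies and combs [13, 4].

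Our modules extend the probabilistic coherence spaces of Danos and Ehrhard [9]. Other extensions use normed cones [21] or absolutely convergent sums [22]. Our proof of cofreeness adapts that of Crubillé et al. [8], which uses the approximants of Melliès et al. [18]; see also [11]. An additional argument is needed because an element of $R$ need not lie below $1$.

Abramsky and Brandenburger [1] study hidden variables with values in a semiring, and show that signed real weights reproduce every non-signalling correlation. Theorem 2 shows that countable sums rule out every such choice of weights. Its proof builds a joint distribution as in Fine [10], but without division or subtraction.

## 2 Σ-Semirings and Probabilistic Theories

This section recalls the module theory that we use and defines the theories to be represented.

### 2.1 Modules over Σ-semirings

We follow [23]. A *Σ-monoid* has an element $0$ and a partial countable sum. The sum is invariant under reindexing and insertion of zeros, a one-element family sums to its member, and
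$$\sum_{i\in I}x_i\;\simeq\;\sum_j\sum_{i\in I_j}x_i$$
for every partition $(I_j)_j$ of $I$. Here $\simeq$ means that if one side is defined, then so is the other and they are equal.

We write $x\le y$ if $x+z=y$ for some $z$. Subfamilies of summable families are summable. If $x_i\le y_i$ and $\sum y_i$ is defined, then $\sum x_i$ is defined and $\sum x_i\le\sum y_i$.

A *Σ-semiring* $S$ is a Σ-monoid with a total, associative, commutative and unital multiplication that preserves $0$ and defined sums in each argument. An *$S$-module* is a Σ-monoid with an action satisfying the corresponding laws. A *linear map* preserves $0$, defined sums and the action. We use two results of [23].

- The category $\Sigma\mathbf{Mod}_S$ is symmetric monoidal closed. The module $M\multimap N$ consists of linear maps with pointwise sums, and $M\otimes N$ represents bilinear maps. Every element of $M\otimes N$ is a countable sum of pure tensors.
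- A *dual basis* of $M$ is a countable family of elements $e_l\in M$ and $\varphi_l\in M^\perp$ with $x=\sum_l\varphi_l(x)e_l$ for all $x$. Modules with dual bases are closed under $\otimes$. Those for which $M\to M^{\perp\perp}$ is an isomorphism form a $*$-autonomous category $\mathbf{DBMod}_S^{\perp\perp}$ with tensor product $(M\otimes N)^{\perp\perp}$.

A $*$-autonomous category with finite products and cofree cocommutative comonoids is a model of classical linear logic [17]. We call it a *classical Lafont model*.

### 2.2 Probabilistic theories

The following is a version of the standard notion of a locally tomographic probabilistic theory [2].

**Definition 3 (Theory).** A *theory* $\mathcal T$ has a monoid $(\otimes,I)$ of *systems*. Each system $X$ has a finite-dimensional real vector space $V_X$, a closed pointed convex cone $E_X\subseteq V_X^*$ of *effects*, and an interior point $\tau_X$ of $E_X$. We order $V_X^*$ by $E_X$ and require the following.

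- $V_I=\mathbb R$, $E_I=\mathbb R_{\ge0}$ and $\tau_I=1$.
- $V_{X\otimes Y}=V_X\otimes V_Y$ and $\tau_{X\otimes Y}=\tau_X\otimes\tau_Y$.
- Effects are closed under tensor products and permutations of tensor factors.

A linear map $\Phi\colon V_X\to V_Y$ is *completely positive* if $e\circ(\Phi\otimes\mathrm{id}_Z)\in E_{X\otimes Z}$ for all $Z$ and all $e\in E_{Y\otimes Z}$. An *instrument* is a finite family of completely positive maps $\Phi_i\colon V_X\to V_{Y_i}$ with $\sum_i\tau_{Y_i}\circ\Phi_i\le\tau_X$. An *operation* is an instrument with one member, and a *state* is an operation from $I$. Our last requirement is that the states of $X$ span $V_X$.

Operations form a symmetric monoidal category, also written $\mathcal T$. A countable family of operations is *summable* if its series converges to an operation. Effects and permutations of factors are completely positive, and $\mathcal T(I,I)=[0,1]$.

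**Example 4.** Here are three theories.

- In *quantum theory* the systems are the positive integers under multiplication. The space $V_n$ consists of Hermitian $n\times n$ matrices, the effects are $\operatorname{tr}(e\,-)$ for $e\ge0$, and $\tau$ is the trace. Operations and instruments have their usual meaning.
- *Classical probability* is the restriction to diagonal matrices.
- Take any set of closed pointed cones with chosen interior points. Let systems be words over this set, and let effects be sums of product effects. The cone over a square gives *non-signalling boxes*.

## 3 The Coefficient Σ-Semiring

This section constructs $R$ from a fixed theory $\mathcal T$. We define at the same time a set $N_X$ for each system $X$, which will be the dual of the module $[\![X]\!]$.

### 3.1 Positive series

Fix a set of *labels* $w$, each with a system $X_w$, containing uncountably many labels for each system. Let $\xi_w$ be a generic vector of $V_{X_w}$, whose coordinates are commuting indeterminates.

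A *degree* $\alpha$ is a finite multiset of labels. The real polynomials homogeneous of degree $\alpha(w)$ in each $\xi_w$ form a finite-dimensional space. Let $\mathbb A$ be the commutative ring of formal sums $p=\sum_\alpha p_\alpha$ of such polynomials in which only countably many labels occur. All limits are taken degree by degree. Each degree of a product involves finitely many degrees of the factors, so multiplication is continuous.

Write $X^\alpha$ for the tensor product of $\alpha(w)$ copies of each $X_w$, and $\xi^\alpha$ for the corresponding tensor product of generic vectors. Put $\nu_\alpha=\tau(\xi^\alpha)$. We do not identify $\nu_\alpha$ with $1$.

**Definition 5 (Positive series).** The cone $K_X$ consists of those $u\in\mathbb A\otimes V_X^*$ such that every $u_\alpha$ has the form $e(-\otimes\xi^\alpha)$ with $e\in E_{X\otimes X^\alpha}$. We write $u\preceq v$ if $v-u\in K_X$.

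By averaging, $e$ can be taken invariant under permutations of factors with equal labels, and it is then unique. Hence the degree-$\alpha$ part of $K_X$ is a closed pointed cone with interior point $\tau_X\nu_\alpha$.

Positive series are closed under tensor products, precomposition with completely positive maps, and the substitution $u\mapsto u(-\otimes\xi_w)$. If $w$ does not occur in $u$, comparison of the coefficients of $\xi_w$ gives the converse:
$$u(-\otimes\xi_w)\in K_X\quad\Longrightarrow\quad u\in K_{X\otimes X_w}. \tag{3}$$

### 3.2 Halting polynomials

We next describe experiments on an input of system $X$. The judgement $h\lhd e$ says that a branch entered with effect $e$ halts with probability $h$.

**Definition 6 (Halting polynomial).** The relation $h\lhd e$ between polynomials $h\in K_X$ and effects $e\in E_X$ is generated, for all $X$ simultaneously, by three rules.

- *Stop.* If $0\le e'\le e$, then $e'\lhd e$.
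- *Branch.* If $h\lhd e$ and $h'\lhd e'$, then $h+h'\lhd e+e'$.
- *Draw.* If $h\lhd e\otimes\tau_{X_w}$, then $h(-\otimes\xi_w)\lhd e$.

The premise of the last rule says that the decision to draw a system does not depend on that system.

**Lemma 7.** *Let $h\lhd e$ over $X$.*

1. *$h\circ\Phi\lhd e\circ\Phi$ for every completely positive $\Phi$ into $V_X$.*
2. *If $h'\lhd e'$, then $h\otimes h'\lhd e\otimes e'$.*
3. *$h_\alpha\preceq e\,\nu_\alpha$ for every $\alpha$.*
4. *Let $h^0$ and $h^1(-\otimes\xi_w)$ be the parts of $h$ of degree $0$ and $1$ in $w$, where $w$ does not occur in $h^1$. Then $h^0\lhd e$, and $h^0\otimes g+h^1\lhd e\otimes\tau_{X_w}$ for every $g\lhd\tau_{X_w}$.*

The proof is in Appendix A. The last item is the main point. It says that a system drawn at most once can be supplied in advance, and handed to a second experiment $g$ if the first does not use it.

### 3.3 The semiring

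Write $u\preceq_Dv$ if $u_\alpha\preceq v_\alpha$ for all $\alpha\in D$.

**Definition 8.** The set $N_X$ consists of those $u\in K_X$ such that, for every finite set $D$ of degrees and every $\theta\in(0,1)$, there is $h\lhd\tau_X$ with $\theta u\preceq_Dh$. We put $R=N_I\subseteq\mathbb A$.

**Lemma 9.** *The sets $N_X$ have the following properties.*

1. *$N_X$ contains $0$, is convex, is downward closed in $K_X$, and is closed under limits of sequences.*
2. *A homogeneous $u$ of degree $\alpha$ belongs to $N_X$ if and only if $0\preceq u\preceq\tau_X\nu_\alpha$.*
3. *If $u\in N_X$ and $v\in N_Y$, then $u\otimes v\in N_{X\otimes Y}$.*
4. *If $(\Phi_i\colon V_X\to V_{Y_i})_i$ is an instrument and $u_i\in N_{Y_i}$, then $\sum_iu_i\circ\Phi_i\in N_X$.*
5. *If $u\in N_{X\otimes X_w}$, then $u(-\otimes\xi_w)\in N_X$.*
6. *Suppose that $a+b(-\otimes\xi_w)\in N_X$, where $w$ occurs in neither $a$ nor $b$. Then $a\otimes g+b\in N_{X\otimes X_w}$ for every $g\in N_{X_w}$.*

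This is derived from Lemma 7 in Appendix A.

We call a countable family in $R$ *summable* if its series converges to an element of $R$.

**Proposition 10.** *A family in $R$ is summable if and only if all its finite partial sums belong to $R$. With these sums and the multiplication of $\mathbb A$, the set $R$ is a commutative Σ-semiring. Its constant elements form $[0,1]$.*

*Proof.* The partial sums of a summable family belong to $R$ by downward closure. Conversely, suppose that they belong to $R$. In degree $\alpha$ they are bounded by $\nu_\alpha$. A bounded series in a finite-dimensional closed pointed cone converges absolutely, and the limit belongs to $R$ by Lemma 9(1).

Absolute convergence permits reordering and regrouping. The criterion just proved and downward closure show that a sum is defined exactly when a regrouped sum is. Products stay in $R$ by Lemma 9(3) and distribute over sums by continuity. The last claim is Lemma 9(2) in degree $0$. ∎

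**Example 11.** Let $\rho$ and $\sigma$ be the generic vectors of two qubit labels. The polynomial $\frac12\operatorname{tr}(\rho^T\sigma)$ comes from the projection onto a Bell state, so it belongs to $R$. The polynomials in (2) come from the swap operator and from twice that projection. By Lemma 9(2), neither belongs to $R$. The series $\sum_{n\ge0}\rho_{11}^n\rho_{00}$ belongs to $R$: it describes measuring copies of $\rho$ until the outcome is $0$.

## 4 A Model of Classical Linear Logic

This section defines the category $\mathbf C$ and proves that it is a classical Lafont model.

### 4.1 Modules with signed bases

A *web* is a countable family $V=(V_a)_a$ of finite-dimensional real vector spaces, called *blocks*. A *vector* is a family of elements $x_a\in\mathbb A\otimes V_a$. A *covector* is a vector over the dual web $(V_a^*)_a$. A vector is *elementary* if it is constant and is zero outside one block.

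We write $u\perp x$ if $(\langle u_a,x_a\rangle)_a$ is a summable family in $R$. Its sum is $\langle u,x\rangle$. The *polar* $G^\circ$ of a set $G$ consists of everything orthogonal to all of $G$. A polar is convex and contains $0$. It is closed under multiplication by elements of $R$ and under restriction to any set of blocks.

**Definition 12 (Space).** A *space* $A$ is a web together with a set $P(A)=P(A)^{\circ\circ}$ of vectors, such that the elementary members of $P(A)$ span every $V_a$ and those of $P(A)^\circ$ span every $V_a^*$. The space $A^\perp$ has the dual web and $P(A^\perp)=P(A)^\circ$.

With $(\mathbb R,[0,1])$ in place of $(\mathbb A,R)$ and one-dimensional blocks, this is the definition of a probabilistic coherence space. The semiring $R$ is a space with the single block $\mathbb R$.

A family in $P(A)$ is *summable* if its series converges, block by block, to an element of $P(A)$.

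**Lemma 13.** *A family $(x_i)_i$ in $P(A)$ is summable if and only if its finite partial sums belong to $P(A)$. In that case $\langle u,\sum x_i\rangle=\sum\langle u,x_i\rangle$ for all $u\in P(A)^\circ$. These sums make $P(A)$ an $R$-module.*

*Proof.* Suppose that the partial sums belong to $P(A)$. For $u\in P(A)^\circ$, the doubly indexed family $\langle u_a,x_{i,a}\rangle$ is summable by Proposition 10. Since the elementary $u$ span the dual blocks, $\sum x_i$ converges absolutely in every block and degree. Regrouping the double family shows that the limit is orthogonal to $u$ and gives the formula.

Conversely, if the limit belongs to $P(A)$, its pairings dominate those of the partial sums. So the partial sums belong to $P(A)$. The module axioms now follow as in Proposition 10. ∎

For sets $G,H$ of vectors over webs $V,W$, let $G\odot H=\{x\otimes y\mid x\in G,\ y\in H\}$. This is a set of vectors over the web $(V_a\otimes W_b)_{a,b}$.

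**Lemma 14.** *$(G\odot H)^\circ=(G^{\circ\circ}\odot H)^\circ$.*

*Proof.* Let $f\in(G\odot H)^\circ$ and $y\in H$. For a finite set $D$ of indices of $W$, the covector with blocks $\sum_{b\in D}\langle f_{ab},-\otimes y_b\rangle$ is orthogonal to $G$, and hence to $G^{\circ\circ}$.

Let $x\in G^{\circ\circ}$. Taking $D$ to be a singleton shows that every $\langle f_{ab},x_a\otimes y_b\rangle$ belongs to $R$. Taking general $D$ shows that all finite sums of these terms do. So $f\perp x\otimes y$. The other inclusion is immediate. ∎

### 4.2 Linear maps and tensor products

For spaces $A,B$ with webs $V,W$, let $A\multimap B$ have the blocks $\mathrm{Hom}(V_a,W_b)$ and
$$P(A\multimap B)=\big(P(A)\odot P(B)^\circ\big)^\circ .$$
This set contains $P(A)^\circ\odot P(B)$, and its polar contains $P(A)\odot P(B)^\circ$. So $A\multimap B$ is a space.

**Proposition 15.** *The formula $(fx)_b=\sum_af_{ab}x_a$ gives an isomorphism of modules $P(A\multimap B)\cong P(A)\multimap P(B)$.*

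*Proof.* Let $f\in P(A\multimap B)$ and $x\in P(A)$. By Lemma 13, the vectors $f_{ab}x_a$ form a summable family in $P(B)$, so $fx$ is defined. The map preserves the action. It preserves sums because the terms $\langle v_b,f_{ab}x_{i,a}\rangle$, for $v\in P(B)^\circ$, are positive and can be regrouped. Its values on elementary vectors determine $f$.

Conversely, let $\varphi\colon P(A)\to P(B)$ be linear. For each $a$, choose a basis $e_1,\dots,e_d$ of $V_a$ consisting of elementary members of $P(A)$, and define $f_{ab}e_k=\varphi(e_k)_b$.

Let $x\in P(A)$ and write $x_a=\sum_kc_ke_k$. The elementary members of $P(A)^\circ$ span $V_a^*$, so each $c_k$ is a real linear combination of elements of $R$. By convexity, $c_k=L(c_k^+-c_k^-)$ for some real $L\ge1$ and some $c_k^\pm\in R$. Then
$$\frac{x_a}{L(d+1)}+\sum_k\frac{c_k^-}{d+1}\,e_k=\sum_k\frac{c_k^+}{d+1}\,e_k ,$$
and both sums are defined in $P(A)$ by convexity. Apply $\varphi$ and subtract in $\mathbb A\otimes W_b$. This gives $\varphi(x_a)_b=f_{ab}x_a$.

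Since $x=\sum_ax_a$, we obtain $\langle v,\varphi(x)\rangle=\sum_{a,b}\langle v_b,f_{ab}x_a\rangle$ in $R$ for every $v\in P(B)^\circ$. Hence $f\in P(A\multimap B)$ and $f$ represents $\varphi$.

Finally, by Lemma 13, a family $(f_i)_i$ is summable on either side exactly when $(\langle v,f_ix\rangle)_i$ is summable for all $x$ and $v$. ∎

Let $\mathbf C$ be the full subcategory of $\Sigma\mathbf{Mod}_R$ on the modules $P(A)$. We identify its morphisms with their matrices.

**Proposition 16.** *$\mathbf C$ is $*$-autonomous, with negation $M^\perp$ and tensor product $(M\otimes N)^{\perp\perp}$. It is closed under countable products of modules.*

*Proof.* Proposition 15 gives $P(A)^\perp\cong P(A)^\circ$, so the map $P(A)\to P(A)^{\perp\perp}$ is an isomorphism. Put $A\otimes B=(A\multimap B^\perp)^\perp$. Then
$$P(A\otimes B)=\big(P(A)\odot P(B)\big)^{\circ\circ}\cong\big(P(A)\otimes P(B)\big)^{\perp\perp}.$$
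By Lemma 14, both $P((A\otimes B)\multimap C)$ and $P(A\multimap(B\multimap C))$ equal $(P(A)\odot P(B)\odot P(C)^\circ)^\circ$. So $A\otimes B$ represents bilinear maps in $\mathbf C$. The same lemma shows that the associativity, symmetry and unit maps of the blocks are isomorphisms of spaces.

For products, take the disjoint union of the webs. The set $\prod_iP(A_i)$ is the polar of $\bigcup_iP(A_i)^\circ$, and its sums are coordinatewise. ∎

Dually, $\mathbf C$ has countable coproducts, with $P(\bigoplus_iA_i)^\circ=\prod_iP(A_i)^\circ$.

### 4.3 The cofree exponential

Let $A$ have web $V$. For a multiset $m$ of $n$ indices, let $V_m$ be the space of permutation-invariant elements of $\bigoplus V_{a_1}\otimes\dots\otimes V_{a_n}$, where the sum ranges over the orderings of $m$.

A vector over the web $(V_m)_m$ is a sequence $t=(t_n)_{n\ge0}$, with $t_n$ a symmetric vector over $V^{\otimes n}$. Covectors $u=(u_n)_n$ are described in the same way. The space $V_m^*$ is also the space of polynomials of multidegree $m$ on the blocks of $V$. Put
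$$x^!=(x^{\otimes n})_n,\qquad P(!A)=\{x^!\mid x\in P(A)\}^{\circ\circ}.$$

We check that $!A$ is a space. By convexity, the constant members of $P(A)$ supported on the indices in $m$ contain a non-empty open subset of the product of those blocks. No non-zero polynomial vanishes there, so the $m$-blocks of their promotions span $V_m$. Products of elementary members of $P(A)^\circ$ take values in $R$ on $P(A)$, and they span $V_m^*$.

Define $\varepsilon(t)=t_0$ and $\mathsf d(t)=t_1$. Let $\delta(t)$ have component $t_{n+k}$ in bidegree $(n,k)$. In each of these matrices, a target block receives just one source block. They send $x^!$ to $1$, $x$ and $x^!\otimes x^!$, respectively, so they are morphisms by Lemma 14. Comparing components shows that $(!A,\delta,\varepsilon)$ is a cocommutative comonoid, and that the morphism $\mathsf d_n=\mathsf d^{\otimes n}\circ\delta^{(n)}$ sends $t$ to $t_n$. Here $\delta^{(n)}$ is the $n$-fold comultiplication.

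Let $R\mathbin{\&}A$ be the product of $R$ and $A$. For a vector $z$ over the web of $(R\mathbin{\&}A)^{\otimes N}$ and $J\subseteq\{1,\dots,N\}$, let $z_J$ be the component that has $A$ in the positions of $J$ and $R$ elsewhere.

**Lemma 17.** *Let $u\in P(!A)^\circ$ have finitely many non-zero blocks, and let $N\ge1$. The covector $U_N$ defined by*
$$\langle U_N,z\rangle=\sum_{J\subseteq\{1,\dots,N\}}\frac{|J|!}{N^{|J|}}\,\langle u_{|J|},z_J\rangle$$
*belongs to $P((R\mathbin{\&}A)^{\otimes N})^\circ$.*

*Proof.* By Lemma 14 it suffices to consider $z=\bigotimes_i(r_i,x_i)$ with $r_i\in R$ and $x_i\in P(A)$. The covector has finitely many non-zero blocks, and every block of $z$ is again a vector of this form. So it suffices to show that $\langle U_N,z\rangle\in R$.

Choose $N$ distinct labels of system $I$ that occur in none of $u$, $r_i$, $x_i$. Their generic vectors $\lambda_1,\dots,\lambda_N$ belong to $R$. Hence $y=\frac1N\sum_i\lambda_ix_i\in P(A)$ and $\langle u,y^!\rangle\in R$.

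Delete from this series all terms in which some $\lambda_i$ has exponent at least $2$. By downward closure and the symmetry of $u$,
$$\sum_Jc_J\prod_{i\in J}\lambda_i\in R,\qquad\text{where}\quad c_J=\frac{|J|!}{N^{|J|}}\Big\langle u_{|J|},\bigotimes_{i\in J}x_i\Big\rangle .$$
For $X=X_w=I$, Lemma 9(6) says that $a+b\lambda_i\in R$ implies $ar_i+b\in R$, provided $\lambda_i$ does not occur in $a$ or $b$. Applying this for $i=1,\dots,N$ gives
$$\langle U_N,z\rangle=\sum_Jc_J\prod_{i\notin J}r_i\in R.\qquad\blacksquare$$

**Theorem 18.** *$!A$ is the cofree cocommutative comonoid on $A$ in $\mathbf C$. Hence $\mathbf C$ is a classical Lafont model.*

*Proof.* Let $(Q,\delta_Q,\varepsilon_Q)$ be a cocommutative comonoid in $\mathbf C$ and let $f\colon Q\to A$. Put $f_n=f^{\otimes n}\circ\delta_Q^{(n)}$. Its values are symmetric. A comonoid map $\hat f$ with $\mathsf d\circ\hat f=f$ must satisfy $\mathsf d_n\circ\hat f=f_n$. So the only candidate is $\hat f(q)=(f_n(q))_n$.

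We show that $\hat f(q)\in P(!A)$ for $q\in P(Q)$. Let $u\in P(!A)^\circ$ have finitely many non-zero blocks, and put
$$z=\big(\langle\varepsilon_Q,f\rangle^{\otimes N}\circ\delta_Q^{(N)}\big)(q)\in P\big((R\mathbin{\&}A)^{\otimes N}\big).$$
The counit law gives $z_J=f_{|J|}(q)$. By Lemma 17,
$$\langle U_N,z\rangle=\sum_n\frac{N(N-1)\cdots(N-n+1)}{N^n}\,\langle u_n,f_n(q)\rangle\in R .$$
Let $N\to\infty$. Since $R$ is closed under limits, $\sum_n\langle u_n,f_n(q)\rangle\in R$.

This applies to the restriction of any member of $P(!A)^\circ$ to one block, or to finitely many blocks. By Proposition 10, $\hat f(q)$ is orthogonal to all of $P(!A)^\circ$.

The map $\hat f$ is linear because every $f_n$ is linear and sums are computed block by block. It preserves the counit because $f_0=\varepsilon_Q$. Finally,
$$(\mathsf d_n\otimes\mathsf d_k)\circ\delta\circ\hat f=f_{n+k}=(\mathsf d_n\otimes\mathsf d_k)\circ(\hat f\otimes\hat f)\circ\delta_Q .$$
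The maps $\mathsf d_n\otimes\mathsf d_k$ are jointly injective, so $\hat f$ preserves the comultiplication. ∎

### 4.4 Equivariant maps

Let $\mathfrak S$ be the group of permutations of labels that preserve their systems. It acts on $\mathbb A$ and on vectors, and it preserves $R$. A series contains only countably many labels, whereas every label has an uncountable orbit. So the invariant series are the constants.

Call a space *uniform* if $P(A)$ is stable under $\mathfrak S$. A linear map $\varphi$ between uniform spaces is *equivariant* if it commutes with $\mathfrak S$. If $\varphi$ has matrix $f$, then $\pi\varphi\pi^{-1}$ has matrix $\pi(f)$. Thus the equivariant maps are exactly those with constant matrices.

**Proposition 19.** *Uniform spaces and equivariant maps form a classical Lafont model with scalars $[0,1]$. In this model and in $\mathbf C$, the hom-sets are pointed $\omega$-cpos, and composition, tensor product and promotion are continuous. In particular, both Kleisli categories have least fixed points.*

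*Proof.* Polars, tensor products and promotions commute with $\mathfrak S$. So every connective preserves uniform spaces. The structural maps have constant matrices, and currying and pairing preserve constant matrices. The formula for $\hat f$ shows that it is equivariant when $f$, $\delta_Q$ and $\varepsilon_Q$ are. The scalars are $[0,1]$ by Proposition 10. Continuity is proved in Appendix B. ∎

## 5 Operations as Linear Maps

This section embeds $\mathcal T$ in $\mathbf C$ and completes the proof of Theorem 1.

For a system $X$, consider the web with the single block $V_X$ and the set $G_X=\{\xi_w\mid X_w=X\}$ of its generic vectors.

**Lemma 20.** *$G_X^\circ=N_X$ and $(G_X\odot G_Y)^\circ=N_{X\otimes Y}$.*

*Proof.* If $u\in N_X$, then $u(\xi_w)\in R$ by Lemma 9(5). Conversely, let $u\in G_X^\circ$ and choose a label $w$ of system $X$ that does not occur in $u$. Since $u(\xi_w)\in R$, Lemma 9(6) with $a=0$ gives $u\in N_X$.

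For the second equation, apply each argument twice. In the converse direction, use two distinct labels that do not occur in $u$. ∎

Define $[\![X]\!]$ by $P([\![X]\!])=G_X^{\circ\circ}=N_X^\circ$. This set contains the states of $X$ by Lemma 9(4). Its polar $N_X$ contains the effects below $\tau_X$ by Lemma 9(2). Both families span, and $G_X$ is stable under $\mathfrak S$. So $[\![X]\!]$ is a uniform space.

**Theorem 21.** *We have $[\![I]\!]=R$ and $[\![X]\!]\otimes[\![Y]\!]=[\![X\otimes Y]\!]$ in $\mathbf C$. A finite family of real linear maps $\Phi_i\colon V_X\to V_{Y_i}$ is the matrix of a morphism $[\![X]\!]\to\bigoplus_i[\![Y_i]\!]$ if and only if it is an instrument.*

*Proof.* The first equation holds because $R^\circ=R$. By Lemmas 14 and 20,
$$P([\![X]\!]\otimes[\![Y]\!])^\circ=(G_X\odot G_Y)^\circ=N_{X\otimes Y},$$
which gives the second.

By the description of coproducts, $(\Phi_i)_i$ is a morphism exactly when
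$$\sum_iu_i\circ\Phi_i\in N_X\qquad\text{for all }u_i\in N_{Y_i}. \tag{4}$$
Instruments satisfy (4) by Lemma 9(4).

Conversely, assume (4). Taking $u_i=\tau_{Y_i}$ gives $\sum_i\tau_{Y_i}\circ\Phi_i\le\tau_X$ by Lemma 9(2). For complete positivity, let $e\in E_{Y_i\otimes Z}$. After scaling we may assume $e\le\tau$. Choose a label $w$ of system $Z$, take $u_i=e(-\otimes\xi_w)$, and take the other $u_j$ to be $0$. Then (4) shows that $\big(e\circ(\Phi_i\otimes\mathrm{id}_Z)\big)(-\otimes\xi_w)$ is a positive series. By (3), $e\circ(\Phi_i\otimes\mathrm{id}_Z)$ is an effect. ∎

*Proof of Theorem 1.* The semiring is given by Proposition 10, and item 1 by Propositions 15 and 16 and Theorem 18. Item 3 follows from Theorem 21, since equivariant maps are those with constant matrices.

Send each operation to its own matrix. By Theorem 21 this is a faithful strong symmetric monoidal functor. A family of operations is summable in $\mathcal T$ exactly when its series converges to an operation. By Theorem 21 this is also the condition for summability in $\mathbf C$. This proves item 2. ∎

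**Example 22.** In quantum theory, $[\![2]\!]$ is the module of a qubit.

- Measurement is a linear map $[\![2]\!]\to R\oplus R$.
- The Bell state is an element of $([\![2]\!]\otimes[\![2]\!])^{\perp\perp}$.
- Transposition is not a linear endomap of $[\![2]\!]$. Indeed, $\frac12\operatorname{tr}((-)^T\sigma)$ is a linear functional on $[\![2]\!]$. Its composite with transposition sends $\rho$ to $\frac12\operatorname{tr}(\rho\sigma)$, which does not belong to $R$.

## 6 Bell's Inequality over Σ-Semirings

This section proves Theorem 2. The associated preorder of a Σ-semiring need not be antisymmetric, so a false inequality between real scalars is not immediately a contradiction. Countable sums turn it into a false equation.

**Lemma 23.** *Let $[0,1]\to S$ be an injective map into a Σ-semiring that preserves $0$, $1$, products and defined sums. If $\omega\le\theta$ holds in $S$ for $\omega,\theta\in[0,1]$, then it holds in $[0,1]$.*

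*Proof.* Suppose that $\theta=\omega+b$ in $S$ and that the real number $\eta=\omega-\theta$ is positive. Then $\theta=\theta+c$ with $c=\eta+b$. Multiplying by $2^{-n}$ gives $2^{-n}\theta=2^{-n}\theta+2^{-n}c$. Substituting this equation into itself $2^n$ times gives $2^{-n}\theta=2^{-n}\theta+c$. Summing over $n\ge1$, we obtain
$$\theta=\theta+\sum_n\eta+\sum_nb .$$
Since $\sum_n\eta=\eta+\sum_n\eta$, it follows that $\theta=\eta+\theta=\omega$ in $S$. This contradicts injectivity. ∎

A *violation of the CHSH inequality* consists of a state $\psi$ of $X\otimes Y$ with $\tau(\psi)=1$ and effects $a^i_s$, $b^j_t$, for $i,j,s,t\in\{0,1\}$. The effects satisfy $a^i_0+a^i_1=\tau_X$ and $b^j_0+b^j_1=\tau_Y$, and
$$\omega=\frac14\sum_{i,j}\ \sum_{s\oplus t=ij}p^{ij}_{st}>\frac34,\qquad\text{where}\quad p^{ij}_{st}=(a^i_s\otimes b^j_t)(\psi).$$
Here $\oplus$ is addition modulo $2$. Quantum theory has a violation with $\omega=\cos^2(\pi/8)$ [7].

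*Proof of Theorem 2.* Let $F$ be a faithful strong monoidal functor that preserves countable sums. On scalars it gives a map $[0,1]\to S$ as in Lemma 23.

We first write $F(\psi)(1)=\sum_{k\ge1}m_k\otimes n_k$. In $\Sigma\mathbf{Mod}_S$, every element of a tensor product has this form. In $\mathbf{DBMod}_S^{\perp\perp}$, take a dual basis $(e_l,\varphi_l)_l$ of the module $L=FX\otimes FY$. Each $\chi\in L^\perp$ equals $\sum_l\chi(e_l)\varphi_l$. So each $z\in L^{\perp\perp}$ is the sum of the images of the elements $z(\varphi_l)e_l$, and these are sums of pure tensors.

Put
$$A^i_s(k)=F(a^i_s)(m_k),\qquad B^j_t(k)=F(b^j_t)(n_k),\qquad g_k=F(\tau_X)(m_k)\,F(\tau_Y)(n_k).$$
For all $i,j$ we have
$$\sum_{s,t}A^i_s(k)B^j_t(k)=g_k,\qquad\sum_kA^i_s(k)B^j_t(k)=p^{ij}_{st},\qquad\sum_kg_k=1 .$$
Let $\bar g_k=\sum_{l\ne k}g_l$. Choose a real $\epsilon$ with $0<\epsilon<\omega-\frac34$, and positive integers $N_k$ with $\sum_k1/(N_k+1)\le\epsilon$. Since $g_k+\bar g_k=1$,
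$$1=\sum_{n<N_k}g_k\bar g_k^{\,n}+\bar g_k^{\,N_k}. \tag{5}$$

For an assignment $o=(s_0,s_1,t_0,t_1)$ of outcomes, define
$$J(o)=\sum_k\sum_{n<N_k}\bar g_k^{\,n}\,A^0_{s_0}(k)A^1_{s_1}(k)B^0_{t_0}(k)B^1_{t_1}(k),\qquad r=\sum_kg_k\bar g_k^{\,N_k}.$$
Informally, we run one pair of measurements, and then try the other pair until the same $k$ recurs. Multiply (5) by $g_k$, sum over $k$ and expand $g_k^2$. This shows that all these sums are defined and that $\sum_oJ(o)+r=1$.

Multiplying (5) by $A^i_s(k)B^j_t(k)$ instead gives
$$p^{ij}_{st}=\sum_{o\,:\,s_i=s,\ t_j=t}J(o)+r^{ij}_{st},\qquad\text{where}\quad\sum_{s,t}r^{ij}_{st}=r. \tag{6}$$

The expansion of $1=(g_k+\bar g_k)^{N_k+1}$ contains $N_k+1$ copies of $g_k\bar g_k^{\,N_k}$. Multiplying by $1/(N_k+1)$ gives $g_k\bar g_k^{\,N_k}\le1/(N_k+1)$. Hence $r\le\epsilon$.

Every assignment $o$ satisfies at most three of the four equations $s_i\oplus t_j=ij$. Substituting (6) into the definition of $\omega$ therefore expresses $\omega$ as the sum of an element below $\frac34\sum_oJ(o)\le\frac34$ and an element below $r\le\epsilon$. So $\omega\le\frac34+\epsilon$ in $S$, which contradicts Lemma 23. ∎

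The proof also shows that the Bell state of Example 22 is not a countable sum of pure tensors. It appears only in the double dual.

## 7 Conclusion and Future Work

We have represented quantum theory, and every theory of Definition 3, by reflexive modules over a commutative Σ-semiring. The resulting models have all connectives of classical linear logic and the cofree exponential. They differ from probabilistic coherence spaces in the coefficient semiring and in the use of signed bases. By Theorem 2, changing the coefficients alone would not have been enough.

We have not studied operational semantics. The quantum instance has the structure needed to interpret a quantum λ-calculus with recursion. We expect a comparison with [19, 6] to give adequacy and full abstraction, but have not proved this. Nor do we know whether its norms at higher types agree with those of the presheaf model [24].

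The hypothesis that $V_{X\otimes Y}=V_X\otimes V_Y$ is finite-dimensional is used throughout. Infinite-dimensional systems, and theories without local tomography such as real quantum theory, would need a different construction.

## A Supplementary materials for Section 3

If $h\lhd e$ and $e\le e'$, then $h\lhd e'$, by branching with $0\lhd e'-e$. We use this without comment.

### A.1 Proof of Lemma 7

Each item is proved by induction on the derivation of $h\lhd e$. The case of *Branch* always follows by adding the two induction hypotheses. In the case of *Draw*, we write $h=k(-\otimes\xi_v)$ with $k\lhd e\otimes\tau_{X_v}$.

(1) For *Stop*, precomposition with $\Phi$ is monotone on effects. For *Draw*, apply the induction hypothesis to $\Phi\otimes\mathrm{id}_{X_v}$ and draw $v$. In particular, we may permute tensor factors and multiply by non-negative reals.

(2) For *Stop*, $h$ is an effect below $e$, so $h\otimes\mathrm{id}$ is completely positive. By (1),
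$$h\otimes h'=h'\circ(h\otimes\mathrm{id})\lhd h\otimes e'\le e\otimes e'.$$
For *Draw*, the induction hypothesis gives $k\otimes h'\lhd e\otimes\tau_{X_v}\otimes e'$. Move $X_v$ to the end and draw $v$.

(3) The case of *Stop* is immediate. For *Draw*, $k_\beta\preceq(e\otimes\tau_{X_v})\nu_\beta$ gives $h_{\beta+v}\preceq e\,\nu_{\beta+v}$, and all other components of $h$ vanish.

(4) For *Stop*, $h^0=h$ and $h^1=0$, so the claim follows from (2).

For *Draw* with $v\ne w$, the induction hypothesis gives
$$k^0\lhd e\otimes\tau_{X_v},\qquad k^0\otimes g+k^1\lhd e\otimes\tau_{X_v}\otimes\tau_{X_w}.$$
Move $X_v$ to the end and draw $v$ in both judgements.

For *Draw* with $v=w$, we have $h^0=0$ and $h^1=k^0$. The induction hypothesis gives $k^0\lhd e\otimes\tau_{X_w}$, which is the claim. ∎

### A.2 Proof of Lemma 9

The rules *Stop* and *Draw* give $e(-\otimes\xi^\alpha)\lhd\tau_X$ whenever $0\le e\le\tau_{X\otimes X^\alpha}$.

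(1) Clearly $0\in N_X$, and downward closure holds by definition. Convexity follows from *Branch* and scaling.

Let $u^n\to u$ with $u^n\in N_X$. Then $u\in K_X$, because the cones are closed. Fix a non-empty finite $D$ and $\theta\in(0,1)$, and put
$$k=\frac1{|D|}\sum_{\alpha\in D}\tau_X\nu_\alpha\lhd\tau_X .$$
Its components in $D$ are interior points of the cones. So for large $n$,
$$\sqrt\theta\,u\preceq_D\sqrt\theta\,u^n+(1-\sqrt\theta)\,k .$$
Choose $h\lhd\tau_X$ with $\sqrt\theta\,u^n\preceq_Dh$. Then $\theta u\preceq_D\sqrt\theta\,h+(1-\sqrt\theta)k\lhd\tau_X$.

(2) One direction is the observation at the start of this proof. The other follows from Lemma 7(3) by letting $\theta\to1$.

(3) Let $D'$ consist of all sub-multisets of members of $D$. Choose $h\lhd\tau_X$ and $k\lhd\tau_Y$ with $\sqrt\theta\,u\preceq_{D'}h$ and $\sqrt\theta\,v\preceq_{D'}k$. Then $\theta\,u\otimes v\preceq_Dh\otimes k$, and Lemma 7(2) applies.

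(4) Choose $h_i\lhd\tau_{Y_i}$ with $\theta u_i\preceq_Dh_i$. By Lemma 7(1) and *Branch*,
$$\theta\sum_iu_i\circ\Phi_i\preceq_D\sum_ih_i\circ\Phi_i\lhd\sum_i\tau_{Y_i}\circ\Phi_i\le\tau_X .$$

(5) With $D'$ as in (3), choose $h\lhd\tau_{X\otimes X_w}$ with $\theta u\preceq_{D'}h$, and apply *Draw*.

(6) The two summands occupy disjoint sets of degrees. So $a\in K_X$, and $b\in K_{X\otimes X_w}$ by the implication (3) of Section 3.1.

Let $D'$ consist of all sub-multisets of $\alpha+w$ for $\alpha\in D$. Choose $h\lhd\tau_X$ and $g'\lhd\tau_{X_w}$ with
$$\sqrt\theta\,\big(a+b(-\otimes\xi_w)\big)\preceq_{D'}h,\qquad\sqrt\theta\,g\preceq_{D'}g'.$$
Comparing the parts of degree $0$ and $1$ in $w$, and using the same implication, gives $\sqrt\theta\,a\preceq_{D'}h^0$ and $\sqrt\theta\,b\preceq_Dh^1$. By Lemma 7(4),
$$\theta\,(a\otimes g+b)\preceq_Dh^0\otimes g'+h^1\lhd\tau_X\otimes\tau_{X_w}.\qquad\blacksquare$$

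## B Supplementary materials for Section 4

We prove the continuity assertions of Proposition 19.

In $P(A)$, we have $x\le y$ exactly when $y-x\in P(A)$. This relation is antisymmetric, because elementary covectors span and $K_I$ is pointed. Its least element is $0$. By Lemma 13, an increasing sequence converges in $P(A)$. Its limit is its least upper bound, since $P(A)$ is closed under limits by Lemma 9(1) and Proposition 10.

This applies to the hom-sets $P(A\multimap B)$ and to their constant elements. Composition and tensor product preserve sums in each argument, so they are continuous.

For promotion, let $f\le g\colon Q\to A$, where $Q$ is a cocommutative comonoid. Then $f_n\le g_n$ for all $n$. Let $u\in P(!A)^\circ$ be supported on one block of size $n\ge1$. Lemma 17, with $N=n$ and all $r_i=0$, shows that $(n!/n^n)u_n\in P(A^{\otimes n})^\circ$. Hence
$$0\preceq\langle u,\hat g(q)-\hat f(q)\rangle\preceq\langle u,\hat g(q)\rangle .$$
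For $n=0$ the difference vanishes. By downward closure, $\hat g(q)-\hat f(q)\in P(!A)$. This difference is linear in $q$, so $\hat f\le\hat g$.

Each map $f\mapsto f_n$ is continuous, and limits are computed block by block. So $f\mapsto\hat f$ is continuous. The Kleisli categories are therefore cartesian closed and enriched in pointed $\omega$-cpos, and least fixed points are obtained by iteration from $0$. ∎
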